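\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}

\title{The sign conjecture for Shimura varieties:\\ a proof by stability}
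\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We begin with the conjecture and with the theorems of Morel and Suh \cite{MS}, of which we give a simpler proof.

Let $k$ and $F$ be subfields of $\C$, with $F$ a number field. Write $M_{hom}(k)_F$ for the category of motives over $k$, with coefficients in $F$, modulo homological equivalence for Betti cohomology. The standard sign conjecture is the following weak form of the K\"unneth conjecture (cf.\ \cite{An} 5.1.3). It is what one needs to correct the signs in the commutativity constraint of this category.

\begin{conjecture}
For each object $M$ of $M_{hom}(k)_F$, the projector of $\Ho^*(M)$ onto its part of even degree comes from an endomorphism of $M$.
\end{conjecture}

Such an endomorphism is idempotent, since realization is faithful, so it splits $M$ into an even and an odd summand.

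Following \cite{MS}, a connected reductive group $\G$ over $\Q$ satisfies \emph{condition} (C) when the three statements below hold. Section \ref{arthur} says precisely what we use of them.
\begin{itemize}
\item[(i)] Arthur's local and global conjectures are true for $\G$.
\item[(ii)] A cohomological Arthur parameter is determined by the finite part of any irreducible representation occurring in its packet.
\item[(iii)] The cohomological Arthur packets of $\G(\R)$ are those of Adams and Johnson \cite{AJ}.
\end{itemize}
It satisfies \emph{condition} (C$'$) when (C) holds for some connected $\Q$-subgroup $\G'$ with $\G^\der\subset\G'\subset\G$.

Let $(\G,X,h)$ be simple PEL Shimura data whose reflex field lies in $k$, and let $S^K$ be the Shimura variety at a neat level $K\subset\G(\A_f)$. The main results of \cite{MS} (Theorems 1.3 and 1.4 there) are as follows.

\begin{theorem}\label{thA}
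If $\G$ satisfies {\rm(C$'$)} and $S^K$ is projective, the sign conjecture holds for the motive of $S^K$ in $M_{hom}(k)_\Q$.
\end{theorem}

\begin{theorem}\label{thB}
If $\G$ satisfies {\rm(C$'$)}, the sign conjecture holds for the intersection motive of the minimal compactification of $S^K$.
\end{theorem}

We also prove the version with coefficients, as Theorem \ref{coeff}. All three follow from a statement about Hecke modules, which makes sense in a wider setting.

Let $\G$ be any connected reductive group over $\Q$. Let $A_\G$ be its maximal split central torus, $K_\infty\subset\G(\R)$ a maximal compact subgroup, and $K'_\infty$ an open subgroup of $A_\G(\R)^\circ K_\infty$. Suppose that the components of $X=\G(\R)/K'_\infty$ are Hermitian symmetric domains, and put
\[
S^K=\G(\Q)\backslash(X\times\G(\A_f)/K)
\]
for $K$ neat. This includes the PEL varieties above, since for them the center of $\G(\R)$ is compact modulo $A_\G(\R)$. An algebraic representation $W$ of $\G_F$ gives a local system on $S^K$. Let $\IH^*(S^K,W)$ be its intersection cohomology on the minimal compactification, and let $\IH^+$ and $\IH^-$ be the parts of even and odd degree. They are finite-dimensional modules over the Hecke algebra $\Hecke_K=C_c(K\backslash\G(\A_f)/K,F)$.

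\begin{theorem}\label{thC}
If $\G$ satisfies {\rm(C$'$)}, the $\Hecke_K\otimes_F\C$-modules $\IH^+\otimes_F\C$ and $\IH^-\otimes_F\C$ have no simple subquotient in common.
\end{theorem}

Morel and Suh prove this under (C) (\cite{MS} Theorem 1.5). The plan of combining Hecke operators, Matsushima's formula and Arthur's multiplicity formula is theirs, and we keep it. Their proof has two further parts. We replace both by one property included in (i): \emph{a local packet carries a stable character}.

\begin{itemize}
\item To get from $\G'$ to $\G$, they extend the base field, separate connected components, raise the level, and transfer the motivic constructions to the varieties attached to $\G'$ (\cite{MS} 2.4, 2.5). We observe that a stable character of $\G'(\Q_p)$ is invariant under $\G(\Q_p)$. This gives Theorem \ref{thC} directly under (C$'$), and none of the four reductions is needed. It also gives more: the even projector is a Hecke operator of $\G$ at the given level.

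\item At the real place, they use the results of Vogan and Zuckerman \cite{VZ} and Lemmas 9.1 and 9.2 of Kottwitz \cite{Ko}. These lemmas compute Arthur's pairing on an Adams--Johnson packet, and rest on the endoscopic character identities of \cite{AJ}. We need only the value of the pairing at one element. It is forced by the Weyl group invariance of the stable character on a compact torus, as we check from Blattner's formula. No endoscopic group, transfer factor or computation in the dual group appears.
\end{itemize}

\begin{remark}
The local formulas of section \ref{proof} are known, and we prove them to show how little they require. Lemma \ref{local}(a) is equivalent to the formula for the Dirac index of $A_\fq(\lambda)$ (cf.\ \cite{HKP}). Lemma \ref{local}(b) is a small part of \cite{VZ}, proved by a weight argument of the kind used there. Proposition \ref{real} is the consequence of Kottwitz's lemmas that is needed in \cite{MS}; see also \cite{A89} \S5 and \cite{Ta} 4.2.2. Adams and Johnson show that a certain alternating sum over their packet is stable (\cite{AJ} Theorem 2.13), whereas we use the much easier fact that no other choice of signs, up to a common one, can be stable. Restriction of automorphic forms to the derived group, and its relation to stability, go back to Labesse and Langlands \cite{LL}.
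\end{remark}

The theorems remain conditional on (C$'$), as in \cite{MS}. Since that paper was written, (iii) has been established for quasi-split classical and unitary groups by Arancibia, Moeglin and Renard \cite{AMR}.

\section{Reduction to Theorem \ref{thC}}

Let $(\G,X,h)$ be simple PEL data and $W$ an irreducible algebraic representation of $\G_F$. The constructions of Ancona \cite{Anc} and Wildeshaus (\cite{Wi} Theorems 0.1 and 0.2, Corollary 0.3) give a Chow motive $IM(S^K,W)$ over the reflex field whose Betti realization is $\IH^*(S^K,W)$. (Conventions may shift all degrees by the same integer, which at worst exchanges the two projectors.) By \cite{Wi} Theorem 0.5, the action of each double coset $KgK$ on $\IH^*(S^K,W)$ is the realization of an endomorphism of $IM(S^K,W)$. When $S^K$ is projective and $W$ is trivial, these are just the motive of $S^K$ and the usual Hecke correspondences.

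\begin{theorem}\label{coeff}
If $\G$ satisfies {\rm(C$'$)}, the projectors of $\IH^*(S^K,W)$ onto $\IH^+$ and $\IH^-$ are given by elements of $\Hecke_K$. In particular, the image of $IM(S^K,W)$ in $M_{hom}(k)_F$ satisfies the sign conjecture.
\end{theorem}

\begin{proof}[Proof, assuming Theorem \ref{thC}]
This is a variant of the density argument of \cite{MS}. Let $I^\pm\subset\Hecke_K$ be the annihilator of $\IH^\pm$. The module $\Hecke_K/I^\pm$ embeds in a finite sum of copies of $\IH^\pm$. So a simple quotient of $(\Hecke_K/(I^++I^-))\otimes_F\C$ would be a subquotient of both $\IH^+\otimes_F\C$ and $\IH^-\otimes_F\C$. By Theorem \ref{thC} there is none, and $I^++I^-=\Hecke_K$.

Write $1=f^++f^-$ with $f^\pm\in I^\mp$. Then $f^\pm$ acts as the projector onto $\IH^\pm$. As $f^\pm$ is an $F$-linear combination of double cosets, its action lifts to $IM(S^K,W)$.
\end{proof}

Theorems \ref{thA} and \ref{thB} are the case where $F=\Q$ and $W$ is trivial.

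\section{Arthur's conjectures}\label{arthur}

From now on $\G(\R)/A_\G(\R)^\circ$ is assumed to have a compact Cartan subgroup, as it does in Theorem \ref{thC}. This property passes to the subgroups $\G'$ of (C$'$). Indeed they have the same derived group, and a subtorus of an almost direct product of a $\Q$-split torus and an $\R$-anisotropic torus is again such a product.

\subsection*{Conditions (i) and (ii)}

The references are \cite{A89} \S\S6, 8, \cite{Ko} \S8 and, for classical groups, \cite{A13} Theorems 1.5.1, 1.5.2 and 2.2.1. It makes no difference whether one uses the Langlands group or substitute parameters. We allow discrete automorphic representations to have any character on $A_\G(\R)^\circ$.

Let $\psi$ be a discrete global parameter. For a place $v$, let $\Pi_{\psi_v}$ be the finite set of irreducible representations of $\G(\Q_v)$ occurring in members of the local packet. The irreducible representations occurring in the global packet are the admissible $\pi=\bigotimes_v\pi_v$ with $\pi_v\in\Pi_{\psi_v}$ for all $v$; call this set $\Pi_\psi$. Each $\pi\in\Pi_\psi$ determines a character $\langle\cdot,\pi\rangle=\prod_v\langle\cdot,\pi_v\rangle$ of a finite group $\mathfrak S_\psi$, almost all factors being trivial.

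The image $s_\psi$ of $-1\in\mathrm{SL}_2(\C)$ is central, with square $1$, in the global and local component groups. Hence there are signs
\[
e_\psi(\pi_v)=\langle s_\psi,\pi_v\rangle/\langle1,\pi_v\rangle\in\{\pm1\}.
\]
As in \cite{MS} \S3, it is part of (i) that $\langle\cdot,\pi\rangle$ depends only on $\psi$ and the isomorphism class of $\pi$. Varying one component at a time shows that the same holds for the local signs. We use two clauses of the conjectures.

\begin{itemize}
\item[(S)] \emph{Stability.} For every $v$, the virtual character
\[
\Theta_{\psi_v}=\sum_{\pi_v\in\Pi_{\psi_v}}n(\pi_v)\,e_\psi(\pi_v)\,\Theta_{\pi_v}
\]
is stable. That is, it takes equal values at strongly regular semisimple elements of $\G(\Q_v)$ that are conjugate in $\G(\overline\Q_v)$. Here $\Theta_{\pi_v}$ is the character of $\pi_v$, and the positive integer $n(\pi_v)$ accounts for $\langle1,\pi_v\rangle$ and for multiplicities in the packet.

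\item[(M)] \emph{The multiplicity formula at $s_\psi$.} Every discrete automorphic representation $\pi$ lies in some $\Pi_\psi$ for which
\[
\prod_v e_\psi(\pi_v)=\varepsilon_\psi(s_\psi),
\]
where $\varepsilon_\psi$ is Arthur's sign character of $\mathfrak S_\psi$.
\end{itemize}
Indeed, the multiplicity formula allows $\psi$ to contribute $\pi$ to the discrete spectrum only if $\varepsilon_\psi$ occurs in $\langle\cdot,\pi\rangle$, and (M) follows by evaluating at $s_\psi$. Clause (S) is the basic assertion of the local conjecture. At the finite places it is not invoked in \cite{MS}, and we need it there only when $\G'\ne\G$.

Condition (ii) is used in the following form.
\begin{itemize}
\item[(U)] If $\pi\in\Pi_\psi$ and $\tau\in\Pi_{\psi'}$ are cohomological at infinity and $\pi_f\simeq\tau_f$, then $\psi=\psi'$.
\end{itemize}

\subsection*{Condition (iii)}

Put $H=\G^\der(\R)^\circ$ and $K_H=K_\infty\cap H$. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition of the complexified Lie algebra of $H$. Fix a maximal torus $T$ of $K_H$; its complexified Lie algebra $\ft$ is a Cartan subalgebra of $\fg$. Let $\Omega$ be the Weyl group of $(\fg,\ft)$, and let $\Omega_c\subset\Omega_\R\subset\Omega$ be the subgroups of elements represented in $K_H$ and in $K_\infty$ respectively.

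We call an irreducible representation $\pi_\infty$ of $\G(\R)$ \emph{cohomological in degree $i$} if it has the infinitesimal character of an irreducible algebraic representation $V$ of $\G_\C$ and
\[
\Ho^i(\fg,\fk;\pi_\infty\otimes V^\vee)\neq0.
\]

Fix $V$. Let $\fq=\fl\oplus\fu$, with $\ft\subset\fl$, be a parabolic subalgebra of $\fg$ that stabilizes a line in $V$. The line is unique; let $\lambda_\fq$ be its weight. Write $A_\fq$ for the cohomologically induced $(\fg,K_H)$-module $A_\fq(\lambda_\fq)$ (\cite{KV} Chapter V), and put
\[
R(\fq)=\dim(\fu\cap\fp).
\]
The function $R$ is constant on $\Omega_\R$-orbits.

An Adams--Johnson packet with the infinitesimal character of $V$ is built from one $\Omega$-orbit $\cQ$ of such subalgebras (\cite{AJ} \S2, \cite{Ko} \S9). By definition, its members $\pi(\fq)$ are indexed by $\Omega_\R\backslash\cQ$, and $\pi(\fq)$ is cohomologically induced from a character, of weight $\lambda_\fq$ on $T$, of the normalizer of $\fq$ in $\G(\R)$. Thus, as a $(\fg,K_H)$-module,
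\begin{equation}\label{AJ}
\pi(\fq)=\bigoplus_{\fq'\in\Omega_c\backslash\Omega_\R\fq}A_{\fq'},
\end{equation}
the sum accounting for the components of $\G(\R)$. All that we take from (iii) is this: if $\Pi_{\psi_\infty}$ contains a cohomological representation, then it is an Adams--Johnson packet \emph{as a set}.

\section{Proof of Theorem \ref{thC}}\label{proof}

\subsection*{The real place}

For a $T$-stable subspace $\mathfrak s\subset\fg$, let $\Phi(\mathfrak s)$ be its set of roots. For $\fq$ as above, define a function on the regular elements of $T$ by
\[
F_\fq=\frac{e^{\lambda_\fq}}{\prod_{\alpha\in\Phi(\fu)}(1-e^{-\alpha})}.
\]
Then $wF_\fq=F_{w\fq}$ for $w\in\Omega$.

\begin{lemma}\label{local}
{\rm(a)} On the regular elements of $T$, the character of $A_\fq$ equals
\[
(-1)^{R(\fq)}\sum_{\fq'\in\Omega_c\fq}F_{\fq'}.
\]
{\rm(b)} If $\Ho^i(\fg,\fk;A_\fq\otimes V^\vee)\ne0$, then $i\equiv R(\fq)\pmod 2$.
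\end{lemma}

\begin{proof}
Write $\lambda=\lambda_\fq$ and $\Phi(\fu\cap\fp)=\{\beta_1,\dots,\beta_R\}$. Choose a Borel subalgebra $\fb$ with $\ft\subset\fb\subset\fq$. For a finite combination $f$ of characters of $T$, put
\[
\chi(f)=\sum_{w\in\Omega_c}w\left(\frac{f}{\prod_{\alpha\in\Phi(\fb\cap\fk)}(1-e^{-\alpha})}\right).
\]
By Weyl's formula, $\chi(e^\nu)$ is either zero or, up to sign, an irreducible character of $K_H$. In the second case its highest weight is $\nu+\gamma$, where $\nu+\gamma+\rho_c$ is the dominant $\Omega_c$-conjugate of $\nu+\rho_c$ and $\rho_c$ is half the sum of $\Phi(\fb\cap\fk)$. So $\gamma$ is a sum, possibly empty, of elements of $\Phi(\fb\cap\fk)$.

We use two classical facts. The first is Blattner's formula for the $K_H$-types of $A_\fq$ (\cite{KV} Chapter V, Theorem 5.64 and (5.108)):
\begin{equation}\label{Bl}
A_\fq|_{K_H}=\sum_{n_1,\dots,n_R\ge1}\chi\bigl(e^{\lambda+n_1\beta_1+\dots+n_R\beta_R}\bigr).
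\end{equation}
Each $K_H$-type occurs in finitely many terms. The second is due to Harish-Chandra (see \cite{AS} \S4 and the appendix). For a $(\fg,K_H)$-module of finite length, the sum of the characters of the $K_H$-types converges to a distribution on $K_H$, which agrees with the global character on the elements that are regular in $H$.

(a) Multiply (\ref{Bl}) by the virtual character $d=\sum_m(-1)^m\bigwedge^m\fp$ of $K_H$. Its restriction to $T$ is $\prod_{\beta\in\Phi(\fp)}(1-e^\beta)$. This is $\Omega_c$-invariant, so it can be moved inside $\chi$. The geometric series then telescope, leaving the finite virtual character
\[
\chi\Bigl(d\,e^\lambda\prod_{j=1}^R\frac{e^{\beta_j}}{1-e^{\beta_j}}\Bigr).
\]
Now $d$ does not vanish at regular elements, and $e^\beta/(1-e^\beta)=-1/(1-e^{-\beta})$. So at regular elements of $T$ the character of $A_\fq$ is
\[
(-1)^R\sum_{w\in\Omega_c}w\left(\frac{F_\fq}{\prod_{\alpha\in\Phi(\fb\cap\fl\cap\fk)}(1-e^{-\alpha})}\right).
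\]
The stabilizer of $\fq$ in $\Omega_c$ is the Weyl group of $\fl\cap\fk$. By Weyl's formula for the trivial representation of $\fl\cap\fk$, the terms indexed by this stabilizer add up to $F_\fq$. Summing over its cosets gives (a).

(b) The space of cochains $\mathrm{Hom}_\fk(\bigwedge^i\fp\otimes V,A_\fq)$ is nonzero. By (\ref{Bl}), the highest weight of a $K_H$-type common to $\bigwedge^i\fp\otimes V$ and $A_\fq$ can be written in two ways:
\[
\lambda'+\eta=\lambda+\sum_jn_j\beta_j+\gamma .
\]
Here $\lambda'$ is a weight of $V$, $\eta$ is a sum of $i$ distinct elements of $\Phi(\fp)$, all $n_j\geq1$, and $\gamma$ is a sum of elements of $\Phi(\fb\cap\fk)$.

Choose $x\in\ft$ on which the roots of $\fl$ vanish and those of $\fu$ are positive. Then $\gamma(x)\ge0$ and $\eta(x)\le\sum_j\beta_j(x)$. Also $\lambda'(x)<\lambda(x)$ unless $\lambda'=\lambda$, because $V$ is generated from its $\fq$-stable line by the nilradical opposite to $\fu$. Evaluating at $x$ therefore forces $\lambda'=\lambda$ and all $n_j=1$, whence
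\[
\eta=\beta_1+\dots+\beta_R+\gamma .
\]
The Cartan involution fixes $\ft$ pointwise, so it is given by an element of the adjoint torus. At this element the roots in $\Phi(\fk)$ take the value $1$ and those in $\Phi(\fp)$ the value $-1$. The last equality thus gives $(-1)^i=(-1)^R$.
\end{proof}

\begin{proposition}\label{real}
Suppose that $\G$ satisfies {\rm(C)}. If $\pi_\infty,\tau_\infty\in\Pi_{\psi_\infty}$ are cohomological in degrees $i$ and $j$ respectively, then
\[
(-1)^ie_\psi(\pi_\infty)=(-1)^je_\psi(\tau_\infty).
\]
\end{proposition}

\begin{proof}
By (iii), the packet consists of the $\pi(\fq)$ for $\fq$ in an $\Omega$-orbit $\cQ$. By (\ref{AJ}) and Lemma \ref{local}(a), on the regular elements of $T$ we have
\begin{equation}\label{st}
\Theta_{\psi_\infty}=\sum_{\fq\in\cQ}n(\pi(\fq))\,e_\psi(\pi(\fq))\,(-1)^{R(\fq)}F_\fq .
\end{equation}

The functions $F_\fq$, for $\fq\in\cQ$, are linearly independent. Indeed, Weyl's formula for the trivial representation of $\fl$ gives $F_\fq=\sum_\fb F_\fb$, summed over the Borel subalgebras with $\ft\subset\fb\subset\fq$, and no Borel subalgebra lies in two members of $\cQ$. The $F_\fb$ themselves are independent: if $\rho$ is half the sum of $\Phi(\fb)$, then
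\[
F_{w\fb}/F_\fb=\mathrm{sgn}(w)\,e^{w(\lambda_\fb+\rho)-(\lambda_\fb+\rho)},
\]
and these exponents are distinct because $\lambda_\fb+\rho$ is regular.

Elements of $T$ in one $\Omega$-orbit are conjugate in $\G(\C)$, so (\ref{st}) is $\Omega$-invariant by (S). Since $\Omega$ permutes the $F_\fq$ transitively, all the coefficients in (\ref{st}) are equal. In particular their sign $e_\psi(\pi(\fq))(-1)^{R(\fq)}$ is independent of $\fq$. We conclude by (\ref{AJ}) and Lemma \ref{local}(b).
\end{proof}

\subsection*{Restriction to $\G'$}

Let $\G'$ be as in (C$'$), and let $Z$ be the center of $\G$. The objects $H$, $\fg$ and $\fk$ are the same for $\G$ and $\G'$. At each place $v$, the subgroup $Z(\Q_v)\G'(\Q_v)$ is open, normal and of finite index in $\G(\Q_v)$. By Clifford theory, an irreducible admissible representation of $\G(\Q_v)$ restricts to a finite direct sum of irreducible representations of $\G'(\Q_v)$, all conjugate under $\G(\Q_v)$.

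At the real place the summands are conjugate under $K_\infty$, which preserves $\fg$ and $\fk$ and acts on every algebraic representation $V$ of $\G_\C$. So if a representation of $\G(\R)$ is cohomological in degree $i$, then so is each summand of its restriction to $\G'(\R)$.

\begin{lemma}\label{res}
For every discrete automorphic representation $\pi$ of $\G(\A)$, there is a discrete automorphic representation $\pi'$ of $\G'(\A)$ such that $\pi'_v$ is a summand of $\pi_v|_{\G'(\Q_v)}$ for all $v$.
\end{lemma}

\begin{proof}
Realize $\pi$ on a space of square-integrable automorphic forms. As $\G(\A)=Z(\R)^\circ HK_\infty\G(\A_f)$, some form in this space is nonzero on $H$. So restriction of functions is a nonzero equivariant map from $\pi$ to the automorphic forms on $\G'(\A)$.

The restricted forms are square-integrable. Indeed, at any level $K$ the space $\G(\Q)\backslash\G(\A)/K$ is a finite union of orbits of $Z(\R)^\circ H$, and $Z(\R)^\circ/A_\G(\R)^\circ$ is compact. Hence a form $\varphi$ with a central character is square-integrable if and only if, for each $g\in\G(\A)$, the function $y\mapsto\varphi(yg)$ is square-integrable on $\Gamma\backslash H$, with $\Gamma$ a small enough arithmetic subgroup. The same criterion holds for $\G'$, with $g$ confined to $\G'(\A)$.

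The square-integrable automorphic forms on $\G'(\A)$ with a given central character are a direct sum of discrete automorphic representations. Projecting to a suitable summand gives a nonzero map $\pi\to\pi'$, and hence a nonzero map $\pi_v\to\pi'_v$ for each $v$.
\end{proof}

\subsection*{End of the proof}

Write $W\otimes_F\C$ as a sum of irreducible representations $V^\vee$. For each of them, Zucker's conjecture (proved in \cite{Lo} and \cite{SS}) and Matsushima's formula (in the form of \cite{BC} Theorem 4.5) give an isomorphism of Hecke modules
\[
\IH^i(S^K,V^\vee)\simeq\bigoplus_\pi\pi_f^K\otimes\Ho^i(\mathrm{Lie}\,\G_\C,K'_\infty;\pi_\infty\otimes V^\vee)^{\oplus m(\pi)}.
\]
Here $\pi$ runs over the discrete automorphic representations on which $A_\G(\R)^\circ$ acts as on $V$, and $m(\pi)$ is the multiplicity. The cohomology group on the right is the space of $K'_\infty$-invariants in $\Ho^i(\fg,\fk;\pi_\infty\otimes V^\vee)$. By Wigner's lemma it vanishes unless $\pi_\infty$ and $V$ have the same infinitesimal character. Finally, a nonzero $\pi_f^K$ is a simple Hecke module, and it determines $\pi_f$.

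It therefore suffices to prove the following. \emph{Let $\pi$ and $\tau$ be discrete automorphic representations of $\G(\A)$ with $\pi_f\simeq\tau_f$. If $\pi_\infty$ and $\tau_\infty$ are cohomological in degrees $i$ and $j$, then $i\equiv j\pmod2$.}

Choose $\pi'$ and $\tau'$ by Lemma \ref{res}. Their real components are cohomological in degrees $i$ and $j$. For each prime $p$, the representations $\pi'_p$ and $\tau'_p$ are conjugate under $\G(\Q_p)$. Let $\psi$ and $\psi'$ be parameters of $\G'$ given by (M) for $\pi'$ and $\tau'$.

Since $\G=Z\cdot\G'$, elements of $\G'(\Q_p)$ that are conjugate under $\G(\Q_p)$ are conjugate in $\G'(\overline\Q_p)$. By (S), conjugation by $\G(\Q_p)$ fixes $\Theta_{\psi_p}$. By linear independence of characters, it preserves both the set $\Pi_{\psi_p}$ and the signs $e_\psi$. Thus, for every $p$,
\[
\tau'_p\in\Pi_{\psi_p}\qquad\text{and}\qquad e_\psi(\tau'_p)=e_\psi(\pi'_p).
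\]
In particular $\pi'_\infty\otimes\tau'_f\in\Pi_\psi$, so $\psi'=\psi$ by (U). Now (M) gives
\[
\prod_ve_\psi(\pi'_v)=\varepsilon_\psi(s_\psi)=\prod_ve_\psi(\tau'_v).
\]
The factors at the finite places agree, so $e_\psi(\pi'_\infty)=e_\psi(\tau'_\infty)$. Proposition \ref{real}, applied to $\G'$, yields $(-1)^i=(-1)^j$. This proves Theorem \ref{thC}, and with it Theorems \ref{thA}, \ref{thB} and \ref{coeff}.\qed

\end{document}
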